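\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{Assump}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator{\len}{len}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{Quasi-Isometries for Coxeter Groups\\ that split over Two-Ended Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We read off the JSJ tree of cylinders of every one-ended Coxeter group from its defining graph. Edletzberger did this for two-dimensional right-angled Coxeter groups and classified those without rigid vertices up to quasi-isometry. We extend the classification to all dimensions and all edge labels, and we allow rigid vertices. These may be arbitrary unless two of them share a cylinder vertex of the JSJ graph of cylinders. In that case we allow, among others, all virtually free and all virtually abelian groups. The invariant acquires a new ingredient, a length for each cylinder, which is determined by a system of linear equations. It is computable when the rigid vertex groups of a JSJ decomposition are virtually abelian.
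\end{abstract}

\noindent{\it Keywords:} Coxeter groups, JSJ splitting, Tree of cylinders, Quasi-isometry, Stretch factor

\section{Introduction}

This paper describes how an arbitrary one-ended Coxeter group $W$ splits over two-ended subgroups, and applies the description to the classification up to quasi-isometry (QI).

For a pair $p$ of non-adjacent vertices of the defining graph $\Gamma$, let $p^\perp$ be the set of generators commuting with both. A \emph{cut} is a separating set of vertices that generates a two-ended subgroup. The pair $p$ is \emph{uncrossed} if it lies in a cut and no cut separates it. A \emph{block} is a maximal set of vertices not separated by any cut that contains an uncrossed pair.

\begin{thm}[cf.\ Theorem \ref{visual}]\label{A}
Let $W$ be a one-ended Coxeter group. Its JSJ decomposition over two-ended subgroups is non-trivial if and only if $\Gamma$ has an uncrossed pair. In that case the JSJ graph of cylinders $\Lambda$ has
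\begin{itemize}
\item a cylinder vertex with group $W_{p\cup p^\perp}$ for every uncrossed pair $p$;
\item a vertex with group $W_B$ for every block $B$, except for the blocks that contain only one uncrossed pair $p$ and lie in $p\cup p^\perp$;
\item an edge with group $W_{B\cap(p\cup p^\perp)}$ between $p$ and $B$ whenever $p\subseteq B$.
\end{itemize}
The vertex $B$ is hanging if and only if, after joining all uncrossed pairs by edges, $B$ consists of an induced cycle and a spherical set commuting with it.
\end{thm}

We call $W$ \emph{tame} if every cylinder vertex with at least two rigid neighbours in the finite graph $\Lambda$ has one of two properties: one of these neighbours is metrically rigid (Definition \ref{mrigid}), or all of them are virtually abelian. In particular, $W$ is tame in each of the following cases (see Remark \ref{known}):
\begin{enumerate}
\item No two rigid vertices of $\Lambda$ have a common neighbour. The rigid vertex groups are then arbitrary.
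\item Every rigid vertex group is virtually free, virtually abelian, or virtually a uniform lattice in the isometry group of a real hyperbolic space or a thick Fuchsian building.
\end{enumerate}

A \emph{matching} of $W$ and $W'$ (Definition \ref{matching}) colours the edges of $\Lambda$ and $\Lambda'$ and assigns lengths to their cylinder vertices, so that equally coloured edges have equivalent endpoints. For hanging and cylinder vertices, equivalence is expressed by sets of colours, densities and QI types of special subgroups. For rigid vertices it is the existence of a relative QI that respects colours and lengths.

\begin{thm}[cf.\ Theorem \ref{final}]\label{B}
Let $W$ and $W'$ be one-ended Coxeter groups whose JSJ trees of cylinders are not points. If they admit a matching, then they are quasi-isometric. If both are tame, the converse holds as well.
\end{thm}

\begin{cor}\label{C}
The QI problem is decidable among the one-ended Coxeter groups whose JSJ tree of cylinders is not a point and whose blocks are all hanging or generate virtually abelian groups.
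\end{cor}

The lengths cannot be omitted, even for two-dimensional right-angled groups (Example \ref{exsquares}), and their ratios can be forced to be irrational (Example \ref{exroot}). We do not know whether the converse in Theorem \ref{B} holds without tameness; see Remark \ref{open}.

\subsection{Background}

Papasoglu \cite{Pap} proved that QIs preserve JSJ decompositions over two-ended subgroups. Cashen and Martin \cite{CM} derived the \emph{structure invariant} from this. They showed that, refined by stretch factors, it is complete when all cylinder stabilizers are two-ended and all rigid vertices are relatively QI rigid.

For right-angled Coxeter groups (RACGs) on triangle-free graphs, the tree of cylinders was described by Dani and Thomas \cite{DT} in a hyperbolic setting and by Edletzberger \cite{Edl} in general. Edletzberger added a density refinement to the structure invariant and showed that it is complete for such groups without rigid vertices. Further classification results for triangle-free graphs are in \cite{HST,NT,Cas25,CDEK}. The problem of removing the restriction on the dimension is raised in \cite[Section 1]{DT}, \cite[Question 5.17]{Dani} and \cite[Section 2.1]{Edl}. Theorem \ref{A} solves it and also removes right-angledness. Its proof uses the method of Mihalik and Tschantz \cite{MT}. It is close in spirit to Mihalik's visual JSJ decomposition over virtually abelian subgroups \cite{Mih}, in which crossing separators also lead to orbifold groups.

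The closest precedent for Theorem \ref{B} outside Coxeter groups is the work of Margolis \cite{Mar} on right-angled Artin groups. It allows large cylinders and assumes that every standard geodesic in a rigid vertex is either rigid or flexible. We follow Margolis in treating cylinders by a relative version of the argument of Papasoglu and Whyte \cite{PW}. Our treatment of hanging vertices adapts a theorem of Behrstock and Neumann \cite{BN}, and the densities are those of \cite{Edl,SW}.

Two points go beyond these methods. First, we never need to control how a QI of an isolated rigid vertex behaves along its lines, because the adjacent vertices can reproduce any behaviour. Second, the lines of a virtually abelian rigid vertex need be neither rigid nor freely scalable, because densities prescribe \emph{products} of stretch factors. Constraints on scaling can accumulate along a tree, as they do for tubular groups \cite{Cas10}. We show that for quasi-isometric Coxeter groups they have an invariant solution.

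\subsection{Outline}

Section \ref{prelim} lists the results we quote. Section \ref{JSJ} proves Theorem \ref{A}. Matchings are defined in Section \ref{secinv} and promoted to QIs in Section \ref{secpromote}. Section \ref{seclength} produces the lengths, and Section \ref{secfinal} finishes the proofs of Theorem \ref{B} and Corollary \ref{C}.

\section{Preliminaries}\label{prelim}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with $S$ finite. The \emph{defining graph} $\Gamma$ has vertex set $S$ and an edge labelled $m_{st}$ whenever $st$ has finite order $m_{st}\ge2$. For $A\subseteq S$ put $W_A=\langle A\rangle$ and
\[A^\perp=\{s\in S\setminus A\mid m_{sa}=2\text{ for all }a\in A\}.\]
The set $A$ is \emph{spherical} if $W_A$ is finite. A set $D$ \emph{separates} $A$ if $A\setminus D$ meets two components of $\Gamma\setminus D$.

We use the following facts from \cite{Davis}. The subgroups $W_A$ are convex in the Cayley graph and $W_A\cap W_B=W_{A\cap B}$. Coxeter groups are residually finite and virtually torsion-free. An amenable Coxeter group is a product of finite and irreducible affine ones, so it is virtually abelian. An infinite $W$ is one-ended if and only if no spherical set, possibly empty, separates $S$. The group $W_A$ is two-ended if and only if $A=p\cup F$ for a non-adjacent pair $p$ and a spherical set $F\subseteq p^\perp$.

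\begin{lem}\label{parabolic}
Let $p$ be a non-adjacent pair. The commensurator of $W_p$ is $W_p\times W_{p^\perp}$. If a finite index subgroup of $gW_pg^{-1}$ lies in $W_B$, then $p\subseteq B$ and $g\in W_BW_{p^\perp}$.
\end{lem}
\begin{proof}
The first claim is a case of \cite[Theorem 2.1]{Paris}. The intersection $W_B\cap gW_pg^{-1}$ is a parabolic subgroup of both groups. It is infinite, so it equals $gW_pg^{-1}$. Hence $hgW_pg^{-1}h^{-1}=W_q$ for some $h\in W_B$ and $q\subseteq B$. An infinite irreducible special subgroup is conjugate to no other special subgroup \cite{Deo}. Thus $q=p$ and $hg\in W_p\times W_{p^\perp}$.
\end{proof}

A \emph{tree decomposition} of $\Gamma$ is a finite tree whose vertices are labelled by subsets of $S$, called \emph{bags}, such that every edge of $\Gamma$ lies in a bag and the bags containing a given $s\in S$ form a non-empty subtree. It expresses $W$ as a tree of groups. The vertex groups are generated by the bags and the edge groups by the intersections of adjacent bags \cite{MT}.

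\begin{Assump}
The groups $W$ and $W'$ are one-ended Coxeter groups.
\end{Assump}

\subsection{Trees of cylinders}

We follow \cite{GL11,GL17}. A \emph{splitting} is an action on a tree without inversions and with two-ended edge stabilizers. A subgroup is \emph{universally elliptic} if it fixes a point in every splitting. A splitting is universally elliptic if its edge stabilizers are. A \emph{JSJ tree} $J$ is a universally elliptic splitting whose vertex stabilizers fix points in all universally elliptic splittings.

The edges of $J$ with stabilizers in one commensurability class form a subtree, a \emph{cylinder}. The \emph{JSJ tree of cylinders} $T$ has one vertex for every cylinder and one for every vertex of $J$ lying in at least two cylinders. Its edges record containment. It does not depend on $J$, and its quotient is the \emph{JSJ graph of cylinders} $\Lambda$. Every vertex or edge $t$ of $T$ is a coset $X_t$ of a vertex or edge group, which we view as a subspace of the group.

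\begin{thm}[{\cite{Pap,CM,Mar}, in the form of \cite[Theorem 2.8]{SW}}]\label{papa}
A QI $f$ between finitely presented one-ended groups induces an isomorphism $f_*\colon T\to T'$ that preserves cylinder vertices. The Hausdorff distance between $f(X_t)$ and $X_{f_*t}$ is bounded independently of the vertex or edge $t$.
\end{thm}

As in \cite{CM}, a non-cylinder vertex $v$ is \emph{hanging} if some QI from $X_v$ to the universal cover of a hyperbolic pair of pants matches the incident edge spaces bijectively with the boundary lines, up to bounded distance. The other non-cylinder vertices are \emph{rigid}. Both types are preserved by $f_*$.

\section{JSJ trees of cylinders of Coxeter groups}\label{JSJ}

\begin{defin}
A \emph{cut} is a set $p\cup F$ separating $S$, where $p$ is a non-adjacent pair and $F\subseteq p^\perp$ is spherical. The cut and its pair $p$ are \emph{uncrossed} if no cut separates $p$. A \emph{block} is a maximal subset of $S$ that no uncrossed cut separates. The graph $\hat\Gamma$ is obtained from $\Gamma$ by adding an edge for every uncrossed pair.
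\end{defin}

Uncrossed cuts are cliques of $\hat\Gamma$. For every cut $D$, the components of $\Gamma\setminus D$ and of $\hat\Gamma\setminus D$ have the same vertex sets. The next argument is that of \cite{MT}.

\begin{lem}\label{elliptic}
If $W_A$ has no fixed point in some splitting, then $A$ is separated by a cut $D$ such that $W_D$ fixes an edge of that splitting. In particular, $W_A$ is universally elliptic if and only if no cut separates $A$.
\end{lem}
\begin{proof}
Each generator fixes a non-empty subtree. By Helly's theorem, some $x,y\in A$ have disjoint fixed trees. Choose an edge between these trees and let $D$ be the set of generators fixing it. Every other generator has its fixed tree on one side of the edge, and adjacent generators have a common fixed point. So $D$ separates $x$ from $y$. By one-endedness $W_D$ is infinite. It lies in a two-ended group, so $D$ is a cut. Conversely, if a cut $D$ separates $x$ from $y$, then $xy$ is hyperbolic in an amalgam over $W_D$.
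\end{proof}

\begin{prop}\label{jsj}
The blocks are the bags of a tree decomposition in which adjacent bags intersect in uncrossed cuts. Every uncrossed pair lies in one of these intersections. The Bass--Serre tree $J$ is a JSJ tree.
\end{prop}
\begin{proof}
Start with the single bag $S$. We refine the decomposition so that intersections of adjacent bags always lie in uncrossed cuts. Suppose an uncrossed cut $D$ separates a bag $B$. Write $S=S_1\cup S_2$, where $S_1\cap S_2=D$, no edge of $\hat\Gamma$ joins $S_1\setminus D$ to $S_2\setminus D$, and neither $S_i$ contains $B$. Replace $B$ by the adjacent bags $B\cap S_1$ and $B\cap S_2$. Each former neighbour meets $B$ in a clique of $\hat\Gamma$, and we attach it to a new bag containing that clique. The new bags are smaller, so the process stops. Then merge bags into neighbours that contain them, as long as this is possible.

Now no bag contains another. So the intersection of two adjacent bags separates $S$. It is therefore not spherical, and hence is an uncrossed cut. It follows that any two vertices of a block share a bag, and by Helly's theorem each block lies in a bag. Each bag lies in a block, so the bags are the blocks.

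Let $D$ be an uncrossed cut and $U$ a component of $\Gamma\setminus D$. Every bag meeting $U$ lies in $U\cup D$, so some bag meeting $U$ is adjacent to one that misses $U$. Their intersection is a cut contained in $D$, so it contains the pair of $D$.

By Lemma \ref{elliptic}, a cut generates a universally elliptic subgroup exactly when it is uncrossed. So $J$ is universally elliptic. If the group of a block had no fixed point in a universally elliptic splitting, the same lemma would give an uncrossed cut separating the block.
\end{proof}

Thus $J$ is a point exactly when there is no uncrossed pair. From now on we assume that there is one. Then every block contains one.

\subsection{Cylinder vertices}

\begin{prop}\label{cyl}
The cylinders of $J$ correspond bijectively to the pairs $(p,hW_{p\cup p^\perp})$ with $p$ uncrossed. The vertex $gW_B$ lies in this cylinder if and only if $p\subseteq B$ and $gW_B$ meets $hW_{p\cup p^\perp}$.
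\end{prop}
\begin{proof}
By Proposition \ref{jsj}, the cylinders correspond to the commensurability classes of the groups $hW_ph^{-1}$ with $p$ uncrossed. A vertex lies in the cylinder exactly when it is fixed by a finite index subgroup of $hW_ph^{-1}$, since such a subgroup also fixes the path from the vertex to an edge fixed by $hW_ph^{-1}$. Both claims now follow from Lemma \ref{parabolic}.
\end{proof}

\subsection{Non-cylinder vertices}

\begin{defin}
A block $B$ is \emph{inessential} if it contains only one uncrossed pair $p$ and $B\subseteq p\cup p^\perp$. Otherwise it is \emph{essential}. It is \emph{polygonal} if $B=F\sqcup C$, where $F$ is spherical and $C\subseteq F^\perp$ induces a cycle of length at least three in $\hat\Gamma$.
\end{defin}

By Proposition \ref{cyl}, the vertex $W_B$ of $J$ lies in $\sum_p[W_B:W_{B\cap(p\cup p^\perp)}]$ cylinders, where $p$ runs over the uncrossed pairs in $B$. So it gives a vertex of $T$ exactly when $B$ is essential.

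\begin{lem}\label{inner}
If $B=p\sqcup A$ is inessential, then $W_A$ is finite or one-ended.
\end{lem}
\begin{proof}
Otherwise a spherical set $F\subseteq A$ disconnects the graph induced on $A$. Each bag adjacent to $B$ meets it in the union of $p$ and a clique of $\Gamma$. So a path in $\Gamma\setminus(p\cup F)$ with endpoints in $A$ can be shortened to a path in $A\setminus F$. Hence $p\cup F$ is an uncrossed cut separating $B$, a contradiction.
\end{proof}

\begin{lem}\label{cross}
Let $D=p\cup F$ be a cut. Every component of $\Gamma\setminus D$ is adjacent to both vertices of $p$. If a cut $D'=q\cup F'$ separates $p$, then $\Gamma\setminus D$ has exactly two components, each contains one vertex of $q$, and $F'=F$.
\end{lem}
\begin{proof}
Let $p=\{a,b\}$. A component not adjacent to $b$ would be separated from $b$ by the spherical set $F\cup\{a\}$. This proves the first claim, and shows that $D'$ meets every component. The only non-adjacent pair in $D'$ is $q$, which gives the claim on components. A set separating two vertices contains their common neighbours. So $F\subseteq D'\setminus q=F'$, and symmetrically $F'\subseteq F$.
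\end{proof}

\begin{prop}\label{polygon}
A block that is separated by a cut is polygonal.
\end{prop}
\begin{proof}
Let the cut $D=\{a,b\}\cup F$ separate the block $B$. Then $D$ is not uncrossed, so some cut $\{c,d\}\cup F$ separates $a$ from $b$. Call a cyclically ordered set $C=\{x_1,\dots,x_n\}\subseteq F^\perp$ with $n\ge4$ a \emph{necklace} if two distinct members are consecutive exactly when they are joined by a path in $\Gamma\setminus F$ without interior vertices in $C$. By Lemma \ref{cross}, $(a,c,b,d)$ is a necklace. Let $C$ be a necklace of maximal size containing $a$ and $b$, and put $D_i=\{x_i,x_{i+1}\}\cup F$.

The neighbours of a component $U$ of $\Gamma\setminus(F\cup C)$ lie in some $D_i$. By one-endedness, $x_i$ and $x_{i+1}$ are non-adjacent and are both adjacent to $U$. We say that $U$ lies over $i$.

Suppose $x_i$ and $x_{i+1}$ are non-adjacent. Then some $U$ lies over $i$, and $D_i$ is a cut. Assume that a cut separates $x_i$ from $x_{i+1}$. By Lemma \ref{cross}, $U$ is the only component over $i$, and that cut meets $U$ in a single vertex $y\in F^\perp$. Every path from $x_i$ to $x_{i+1}$ through $U$ contains $y$. Inserting $y$ gives a larger necklace, which is impossible. So $D_i$ is uncrossed.

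A member $x_j$ not consecutive to $x_i$ is separated from it by the cut $\{x_{i-1},x_{i+1}\}\cup F$. Thus $C$ induces a cycle in $\hat\Gamma$. No clique of $\hat\Gamma$ disconnects $F\cup C$, so no uncrossed cut separates this set. If $B$ met a component $U$ over $i$, it would lie in $U\cup D_i$. But $(U\cup D_i)\setminus D$ is connected, whereas $D$ separates $B$. Hence $B\subseteq F\cup C$, and equality holds by maximality of $B$.
\end{proof}

\begin{prop}\label{hanging}
An essential block is hanging if and only if it is polygonal. The groups of all other essential blocks are universally elliptic.
\end{prop}
\begin{proof}
Let $B=F\sqcup C$ be essential and polygonal. Form a polygon with one side for each vertex of $C$. For each edge of $C$ belonging to $\Gamma$, let the two sides meet at angle $\pi/m_{st}$. For each uncrossed pair in $C$, insert an extra side with two right angles. There are at least four sides and all angles are at most $\pi/2$. A rectangle would make $B$ inessential, so the polygon is hyperbolic. Its translates under the reflection group $W_C$ form a convex subset of $\mathbb H^2$. The boundary lines correspond to the cosets of the incident edge groups $W_p\times W_F$. Any such cocompact convex set, together with its boundary lines, is QI to the planar trivalent tree, together with the boundaries of the complementary regions: use a trivalent spine of a compact quotient surface. So $B$ is hanging.

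Conversely, let $B$ be hanging. For each uncrossed $p\subseteq B$, add to $B$ a generator $s_p$ that commutes with $B\cap(p\cup p^\perp)$ and is adjacent to nothing else. The resulting Coxeter group $W^+$ is a tree of copies of $W_B$, each glued to a mirror copy along each edge space. The same construction turns the universal cover of a pair of pants into $\mathbb H^2$. Applying one fixed QI in all copies shows that $W^+$ is QI to $\mathbb H^2$, so it is virtually a closed surface group \cite{Tukia,Gabai,CJ}. By \cite[Theorem 10.9.2]{Davis}, its generating set consists of a spherical set $F$ and an induced cycle $C^+\subseteq F^\perp$. A hanging block does not lie in $p\cup p^\perp$, so $s_p\notin F$. Also $p\cap F=\emptyset$. Thus $s_p$ lies on $C^+$ between the two vertices of $p$. Replacing each $s_p$ by an edge shows that $B$ is polygonal.

The last claim follows from Proposition \ref{polygon} and Lemma \ref{elliptic}.
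\end{proof}

\subsection{Edges}

By Proposition \ref{cyl}, the edges of $T$ are the non-empty intersections $gW_B\cap hW_{p\cup p^\perp}$ with $p\subseteq B$ and $B$ essential. These are the cosets of $W_{B\cap(p\cup p^\perp)}$. The cosets containing $1$ form a subgraph of $T$ that maps isomorphically onto $\Lambda$. We have proved the following.

\begin{thm}\label{visual}
Let $W$ be a one-ended Coxeter group with an uncrossed pair. Then $\Lambda$ is the incidence graph of the uncrossed pairs $p$ and the essential blocks $B$. Its vertex groups are $W_{p\cup p^\perp}$ and $W_B$, and its edge groups are their intersections. It is a tree and a strict fundamental domain in $T$. The vertex $B$ is hanging if it is polygonal, and rigid otherwise. The group of the edge $(p,B)$ is two-ended if and only if $B\cap p^\perp$ is spherical.
\end{thm}

\begin{exam}\label{octa}
Take the join of three non-adjacent pairs $p_1,p_2,p_3$, and connect the two vertices of $p_i$ by $n_i\ge1$ new paths of length three. Let $W(n_1,n_2,n_3)$ be the RACG on this graph. The uncrossed pairs are the $p_i$. The blocks are the octahedron and the paths. So $\Lambda$ has a central rigid vertex with group $D_\infty^3$ and three cylinder vertices with the same group. The $i$-th of these has $n_i$ hanging neighbours.
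\end{exam}

\section{QI invariance}

If $T$ is a point, its only vertex group is $W$ and there is nothing to reduce.

\begin{Assump}
The trees $T$ and $T'$ of $W$ and $W'$ are not points.
\end{Assump}

Let $c$ be a cylinder vertex of $T$ with pair $p$. The cosets of $W_p$ in $X_c$ are the \emph{lines} of $c$. We have $X_c=L_c\times Y_c$, where $L_c$ is isometric to $\Z$ and the set of lines $Y_c$ is isometric to $W_{p^\perp}$. The stabilizer of $c$ is a product $\Delta_c\times H_c$, whose factors act simply transitively on $L_c$ and $Y_c$.

An edge $e=(c,v)$ has $X_e=L_c\times Y_e$, and the elements of $Y_e$ are the lines of $X_e$. We call $e$ \emph{thin} if $Y_e$ is finite, and \emph{thick} otherwise. Edges at hanging vertices are thin.

The group $H_c$ acts cocompactly on the cylinder in $J$, with finite edge stabilizers. The vertex spaces of this action correspond to the cosets of $W_{B\cap p^\perp}$ for the blocks $B\supseteq p$. We call the infinite ones the \emph{pieces} of $Y_c$. Distinct pieces have bounded coarse intersection. A piece is either $Y_e$ for a thick edge $e$, or it comes from an inessential block. In the second case we call it \emph{inner}; it is one-ended by Lemma \ref{inner}.

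If $e=(c,v)$ is thick and $Y_e=Y_c$, then $v$ \emph{encloses} $c$, and all other edges at $c$ are thin. If $c$ has a thick edge and is not enclosed, then $Y_c$ has at least two pieces.

Every cylinder vertex has at least two edges in $T$. Indeed, if $(p,B)$ gave the only one, then $p\cup p^\perp\subseteq B$. By Proposition \ref{jsj} a second block contains $p$. It is not contained in $B$, so it is essential and gives another edge.

\begin{lem}\label{lines}
Let $f\colon W\to W'$ be a QI and $c'=f_*c$. Then $f$ maps each line of $c$ within bounded Hausdorff distance of a line of $c'$, with a bound depending only on $f$. The induced QI $Y_c\to Y_{c'}$ matches the inner pieces up to finite Hausdorff distance. The vertex $c$ is enclosed if and only if $c'$ is.
\end{lem}
\begin{proof}
Each line of $c$ lies in uniform neighbourhoods of $X_u$ and $X_v$ for two distinct neighbours $u,v$ of $c$. In $J'$, the vertices $f_*u$ and $f_*v$ are separated by an edge of the cylinder $c'$. Its coset meets every path from $X_{f_*u}$ to $X_{f_*v}$ and is uniformly close to a line. So the image of our line lies in a uniform neighbourhood of that line. Being a bi-infinite quasi-geodesic, it is uniformly Hausdorff close to it.

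An inner piece $P$ is one-ended, so its image lies in a bounded neighbourhood of some piece $P'$ (cf.\ \cite[Section 3]{PW}). If $P'$ were $Y_{f_*e}$, then $P$ would be coarsely contained in the different piece $Y_e$. So $P'$ is inner, and the same argument for a coarse inverse shows that the image of $P$ is coarsely all of $P'$. Finally, $c$ is enclosed exactly when $Y_e$ is coarsely dense in $Y_c$ for some thick edge $e$.
\end{proof}

\subsection{The invariant}\label{secinv}

The \emph{star} of a rigid vertex $v$ is the subtree of $T$ formed by the edges at $v$ and the edges at the cylinder vertices that $v$ encloses. All their edge spaces lie in $X_v$.

\begin{defin}
A \emph{relative QI} between rigid vertices $v$ and $v'$ is a QI $\phi\colon X_v\to X_{v'}$ together with an isomorphism $e\mapsto e'$ of their stars taking $v$ to $v'$. We require that, up to a uniform Hausdorff distance, $\phi$ maps each $X_e$ to $X_{e'}$ and each line of $X_e$ to a line of $X_{e'}$.
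\end{defin}

By Theorem \ref{papa} and Lemma \ref{lines}, a QI $W\to W'$ restricts to relative QIs with uniform constants.

\begin{defin}
A \emph{decoration} assigns a colour to each edge of $\Lambda\sqcup\Lambda'$ and a \emph{length} $\len(c)\in(0,\infty)\cup\{*\}$ to each cylinder vertex. The value $*$ is allowed only if $c$ has exactly one rigid neighbour in $\Lambda\sqcup\Lambda'$. We lift the decoration to $T\sqcup T'$.

A relative QI $\phi$ is \emph{admissible} if it preserves colours and there is a constant $C$ with the following property. Whenever an edge $e$ at $c$ goes to an edge at $c'$ and neither length is $*$, all points $x,y$ on a common line of $X_e$ satisfy
\[\bigl|\len(c')\,d(\phi x,\phi y)-\len(c)\,d(x,y)\bigr|\le C.\]
The \emph{density} $\rho_c(\kappa)$ of a colour $\kappa$ at a cylinder vertex with pair $p$ is the sum of $1/|W_{B\cap p^\perp}|$ over the thin edges $(p,B)$ of colour $\kappa$ in the graph of cylinders.
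\end{defin}

Thus $\rho_c(\kappa)$ is the number of thin edges of colour $\kappa$ per element of $Y_c$.

\begin{defin}\label{matching}
A decoration is a \emph{matching} if $\Lambda$ and $\Lambda'$ carry the same set of colours, and any edges $e=(c,v)$ of $T$ and $e'=(c',v')$ of $T'$ of equal colour satisfy:
\begin{enumerate}[label=(M\arabic*)]
\item Either $v$ and $v'$ are hanging and the same colours occur at them, or they are rigid and some admissible relative QI takes $e$ to $e'$.
\item The same colours occur at $c$ and $c'$, and both or neither have length $*$. The spaces $Y_c$ and $Y_{c'}$ are QI and have the same set of QI types of inner pieces.
\item If $Y_c$ is finite, then $|Y_c|\rho_c=|Y_{c'}|\rho_{c'}$. If $Y_c$ is infinite and amenable, then $\rho_c$ is a positive multiple of $\rho_{c'}$.
\end{enumerate}
\end{defin}

It suffices to check this for the finitely many pairs of edges of $\Lambda$ and $\Lambda'$. By (M1), equally coloured edges are both thin or both thick, and in the thick case $c$ is enclosed if and only if $c'$ is. If there are no rigid vertices, lengths play no role. If there are no inner pieces either, only colours and densities remain, as in \cite{Edl}.

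\subsection{Promoting a matching to a QI}\label{secpromote}

Fix a matching. For each pair of equally coloured edges of $\Lambda$ and $\Lambda'$ with rigid endpoints, choose one map $\phi$ as in (M1). Let $\Phi$ be the set of all their translates $w'\phi w$ with $w\in W$ and $w'\in W'$. In this subsection, \emph{bounded}, \emph{close} and \emph{uniform} refer to constants that depend only on the matching and on finitely many fixed choices such as these.

Let $c$ and $c'$ be endpoints of equally coloured edges. We define the \emph{permitted} maps $g\colon L_c\to L_{c'}$ as follows.
\begin{itemize}
\item If $\len(c)\ne*$, they are the maps within distance $1$ of a similarity of ratio $\len(c)/\len(c')$.
\item If $\len(c)=*$, they are the maps induced on a line of $X_{(c,v)}$ by a member $X_v\to X_{v'}$ of $\Phi$ that takes $c$ to $c'$.
\end{itemize}
Permitted maps exist by (M1) and (M2), and they are uniform QIs. They remain permitted after composition with an element of $\Delta_{c'}$. So we can prescribe their orientation and, up to bounded error, the image of one point.

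Let $e$ and $e'$ have equal colour. If they are thin, a \emph{standard} map $X_e\to X_{e'}$ is a map $(t,y)\mapsto(g(t),y')$ with $g$ permitted and $y'\in Y_{e'}$ fixed. If they are thick, it is the restriction of a member of $\Phi$ taking $e$ to $e'$, followed by a closest point projection.

\begin{prop}\label{extend}
Let $e,e'$ have equal colour and let $u,u'$ be their endpoints of the same type. Every standard map $X_e\to X_{e'}$ is close to the restriction of a uniform QI $\phi_u\colon X_u\to X_{u'}$ with the following property. There is a colour-preserving bijection $a\mapsto a'$ from the edges at $u$ to those at $u'$, taking $e$ to $e'$, such that $\phi_u$ is close on each $X_a$ to a standard map $X_a\to X_{a'}$.
\end{prop}

We prove this for each type of vertex in turn.

\subsubsection{Rigid vertices}

\begin{lem}\label{realize}
Let $e=(c,v)$ and $e'=(c',v')$ have equal colour, with $v$ rigid. Let $\ell$ and $\ell'$ be lines of $X_e$ and $X_{e'}$, and let $g$ be permitted. Then some member of $\Phi$ takes $e$ to $e'$ and is close on $\ell$ to the map $\ell\to\ell'$ given by $g$.
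\end{lem}
\begin{proof}
If $\len(c)\ne*$, choose any member taking $e$ to $e'$. On $\ell$ it is close to a similarity of the right ratio. Correct the image line by an element of $H_{c'}$ fixing $e'$, and correct the similarity by an element of $\Delta_{c'}$.

If $\len(c)=*$, then $g$ is induced by some $\phi\in\Phi$ that takes a line $\ell_0$ of $X_{e_0}$ close to a line $\ell_0'$ of $X_{e_0'}$. The edges from $c$ to rigid vertices form a single $H_c$-orbit, so their sets of lines partition $Y_c$. The same holds at $c'$. Choose $h\in H_c$ and $h'\in H_{c'}$ with $h\ell=\ell_0$ and $h'\ell_0'=\ell'$. Then $he=e_0$ and $h'e_0'=e'$. Since $h$ and $h'$ act trivially on $L_c$ and $L_{c'}$, the map $h'\phi h$ works.
\end{proof}

A member of $\Phi$ is close to a standard map on every edge space of its star. So Proposition \ref{extend} holds for rigid $u$: by definition if $e$ is thick, and by Lemma \ref{realize} if $e$ is thin.

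\subsubsection{Hanging vertices}

We need a version of the fattened tree theorem of \cite{BN} (see also \cite[Proposition 7.1]{CM}) in which arbitrary uniform QIs are prescribed on all boundary lines.

Let $\mathcal B$ be the tree of finite words in $0$ and $1$, with its ends ordered lexicographically. For a word $u$, let $\ell_u$ be the oriented line from $u01^\infty$ to $u10^\infty$, with \emph{apex} $u$. Let $\ell_*$ run from $0^\infty$ to $1^\infty$, with the empty word as apex. This is the planar trivalent tree with its boundary lines, rooted at the midpoint of an edge of $\ell_*$.

\begin{lem}\label{binary}
Consider two colourings of the lines $\ell_u$ by the same set of colours. Assume that in both, for every $u$, each colour occurs on some $\ell_{uw}$ with $|w|\le m$. Suppose a $(K,K)$-QI preserving orientation and apex is given from $\ell_*$ to $\ell_*$, and from $\ell_u$ to $\ell_{u'}$ whenever the first colour of $\ell_u$ is the second colour of $\ell_{u'}$. Then there are a QI of $\mathcal B$ and a bijection of the lines that fixes $\ell_*$ and takes the first colouring to the second, such that on each line the QI is at bounded distance from the given map. All constants depend only on $K$ and $m$.
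\end{lem}
\begin{proof}
The \emph{cone} $[u]$, of depth $|u|$, is the set of ends beginning with $u$. We identify $\ell_u$ with the gap between $[u0]$ and $[u1]$. A \emph{cell anchored at $u$} is either $[u]$ or one of the two parts into which a gap $\ell_{uw}$ with $|w|\le m$ cuts $[u]$. It is a union of cones of depth $|u|+m+1$. Fix $R\ge m+3$ such that every orientation-preserving $(K,K)$-QI $G$ of $\Z$ satisfies $G(t+R)-G(t)\ge m+3$ for all $t$.

We build a rooted tree $\mathcal R$ of pairs of cells $(I,I')$, starting with two copies of the whole set of ends. The left endpoints of $I$ and $I'$ will always be ends of two lines that are already paired, and likewise the right endpoints. Initially these lines are $\ell_*$ and $\ell_*$.

Let $(I,I')$ have anchors $u,u'$. Parametrize the two lines at the left endpoints isometrically by $\Z$, so that the parameter equals the depth on the rays from the apexes to these endpoints. The given map becomes a QI $G$ of $\Z$. Let $C_1$ and $C_1'$ be the leftmost cones in $I$ and $I'$ of depths
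\begin{equation}\label{depth}
|u|+R\qquad\text{and}\qquad|u'|+G(|u|+R)-G(|u|).
\end{equation}
Choose rightmost cones in the same way. The remainders of $I$ and $I'$ are non-empty. Partition them into equally many cones. We obtain ordered partitions $C_1,\dots,C_n$ and $C_1',\dots,C_n'$, whose depths exceed $|u|$ and $|u'|$ by between $1$ and some $N=N(K,m)$.

For $1\le j<n$, cut $C_j'$ into two cells at a gap with the colour of the gap after $C_j$. Likewise cut $C_{j+1}$ into two cells at a gap with the colour of the gap after $C_j'$. Now $I$ and $I'$ are each divided into $2n-1$ cells, and the two sequences of dividing gaps have the same colours. Pair these gaps in order. Pair the cells in order as well, anchoring each at the word of the cone $C_j$ or $C_j'$ containing it. These pairs are the children of $(I,I')$.

Let $\alpha,\alpha'\colon\mathcal R\to\mathcal B$ be the two anchor maps. The anchor of a child extends that of its parent by between $1$ and $N$ letters. So $\alpha$ is Lipschitz. It is coarsely surjective, because each end lies in a cell of every generation. The children of a cell anchored at $u$ are disjoint unions of cones of depth $|u|+N+m+1$. Hence the anchors of descendants of two distinct children have no common prefix of that length. Therefore $\alpha$ is a QI, and so is $\alpha'$. Every gap is eventually paired, since a gap $\ell_w$ lies in the interior of a cell only if the anchor is a prefix of $w$.

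Compose $\alpha'$ with a coarse inverse of $\alpha$. Consider one end of a line and the chain of cells having it as an endpoint. Their anchors are coarsely dense in the corresponding ray. By \eqref{depth}, the quantity $|u'|-G(|u|)$ is constant along the chain. It is bounded for the first cell, whose anchors are at bounded distance from the two apexes. So the composition is at bounded distance from the given map on this ray.
\end{proof}

Now let the vertices in Proposition \ref{extend} be hanging. Identify both vertex spaces with $\mathcal B$ by uniform QIs, so that $X_e$ and $X_{e'}$ correspond to $\ell_*$ and the given map preserves orientation and apex. By cocompactness, every point is close to lines of all colours. For large $r$, a line passing close to $w(01)^r$ has an apex extending the word $w$. This provides $m$. For each pair of equally coloured lines, prescribe a permitted map that preserves orientation and, after a bounded change, the apex. Lemma \ref{binary} gives the required QI.

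\subsubsection{Cylinder vertices}

The first part of the next lemma is due to Whyte \cite{Whyte}, and the second is classical.

\begin{lem}\label{hall}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\psi\colon Y\to Y'$ be a $(K,K)$-QI of connected non-amenable graphs of bounded valence. Let $P$ and $P'$ be $K$-dense multisets of vertices with multiplicities at most $K$. Then some bijection $P\to P'$ is within distance $C(K,Y,Y')$ of $\psi$.
\item Two discrete multisets in $\R^n$ that are each invariant under a lattice and have the same density admit a bijection of bounded displacement.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), join $x\in P$ to $x'\in P'$ if $d(\psi x,x')\le C$. By non-amenability, Hall's condition holds on both sides for large $C$. In (b), tile $\R^n$ periodically by bounded sets of equal volume, one for each point, and do so for both multisets. Join two points if their tiles meet. Hall's condition follows by comparing volumes.
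\end{proof}

Let $u=c$ in Proposition \ref{extend}. We regard a thin edge $a$ as a point of $Y_c$ lying in $Y_a$. If $e$ is thin, it suffices to find $\phi_c$ and the bijection without the requirement $e\mapsto e'$. Indeed, the image of $e$ is then close to $e'$, and we exchange the two.

\medskip\noindent\emph{Case 1: there is no thick edge at $c$.}
There is a QI $\psi\colon Y_c\to Y_{c'}$ that is close to a colour-preserving bijection of the edges. If $Y_c$ is finite, this is (M3). If $Y_c$ is infinite and amenable, identify $Y_c$ and $Y_{c'}$ with $\R^n$ by orbit maps, and use a homothety, (M3) and Lemma \ref{hall}(b). Otherwise use (M2) and Lemma \ref{hall}(a). Up to translation, finitely many maps $\psi$ suffice. After composing with an element of $H_{c'}$, the set $\psi(Y_e)$ meets $Y_{e'}$. Put $\phi_c=g\times\psi$, where $g$ is the given permitted map.

\medskip
In the remaining cases $c$ has a thick edge. We may then assume that a standard map is given on a thick edge. Indeed, suppose $e$ is thin, and choose lines of $X_e$ and $X_{e'}$. By (M2) and the transitivity of $H_c$ and $H_{c'}$, they belong to equally coloured thick edges. Lemma \ref{realize} gives a standard map on these that is close to the given one on the chosen line.

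\medskip\noindent\emph{Case 2: $c$ is enclosed.}
The standard map is defined on all of $X_c$, and its isomorphism of stars supplies the bijection.

\medskip\noindent\emph{Case 3: $Y_c$ has at least two pieces.}
Here we use the idea of \cite{PW} and \cite{Mar}. Colour the inner pieces by their QI types and the others by their edges. The same colours of pieces occur in $Y_c$ and $Y_{c'}$.

A torsion-free subgroup of finite index in $H_c$ has the form $G_1*\dots*G_m*\mathbb F$, where $\mathbb F$ is free and the cosets of the $G_i$ correspond to the pieces. There are at least two infinite factors. By residual finiteness and the Kurosh theorem, we may pass to a further finite index subgroup and assume that $\mathbb F$ has rank at least two. Replace $Y_c$ by the Cayley graph of this free product, and call the cosets of $\mathbb F$ \emph{hubs}. Each vertex lies in one hub and $m$ pieces, among which all colours occur. Hubs and pieces are arranged in a tree. Do the same for $Y_{c'}$.

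Root both trees at the pieces of the given standard map. Every other piece has an \emph{entry point}, where it meets its parent hub. We define $\phi_c$ working outwards. Suppose it is defined from $L_c\times P$ to $L_{c'}\times P'$ for pieces $P$ and $P'$. Suppose it is standard there, or the product of a permitted map and a uniform QI if $P$ is inner. Suppose also that the induced QI $\psi\colon P\to P'$ takes the entry point close to the entry point.

Choose a uniformly dense set $\{y_n\}\subseteq P$ on which $\psi$ is injective, such that no $y_n$ and no $\psi(y_n)$ is the entry point. Assign each remaining point of $P$ other than the entry point to a nearest $y_n$, and proceed likewise in $P'$ with the $\psi(y_n)$. This gives sets $U_n\ni y_n$ and $U_n'\ni\psi(y_n)$ of bounded diameter.

Let $Z_n$ be the union of the hubs through the points of $U_n$, with $U_n$ collapsed to a root, and define $Z_n'$ similarly. These are trees of bounded valence at least four, and only finitely many isomorphism types occur. So there is a uniform QI $\theta\colon Z_n\to Z_n'$ preserving the roots. Apply Lemma \ref{hall}(a) to the entry points of the child pieces of these hubs, one colour at a time. We obtain a colour-preserving bijection $Q\mapsto Q'$ of the child pieces that is close to $\theta$.

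Let $g_n$ be a permitted map close to $\phi_c$ on the line $y_n$. Over the hubs of $Z_n$ put $\phi_c=g_n\times\theta$. Over each child piece $Q$, choose a map that is close to $g_n$ on the entry line and takes it close to the entry line of $Q'$. If $Q$ belongs to a thick edge, use Lemma \ref{realize}. If $Q$ is inner, use the product of $g_n$ with a translate of one of finitely many fixed QIs. The inductive hypothesis holds again with the same constants.

All hubs and pieces on both sides are reached. Every edge of the Cayley graph lies in a hub or a piece, and the definitions of $\phi_c$ at a common point are close. So $\phi_c$ is uniformly coarsely Lipschitz. The same holds for the map assembled from the local coarse inverses, so $\phi_c$ is a uniform QI. It is close to a permitted map on every line. Finally, $Y_c$ is non-amenable, so Lemma \ref{hall}(a) gives the bijection of the thin edges. This completes the proof of Proposition \ref{extend}. \qed

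\subsection{Finding the lengths}\label{seclength}

Let $\cQ$ be the groupoid of all isomorphisms between the trees $T$ and $T'$, including their automorphisms, that are induced by QIs as in Theorem \ref{papa}. It contains the actions of $W$ and $W'$. We call a function on $T\sqcup T'$ \emph{periodic} if it is invariant under $W$ and $W'$.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. If a QI induces $g\colon\Z\to\Z$ on a line of $c$, define its \emph{stretch} along $c$ as
\[\lambda_c=\lim_\omega\frac{|g(N)-g(-N)|}{2N}\in(0,\infty).\]
This does not depend on the line or on the isometric identifications with $\Z$.

\subsubsection{Metrically rigid vertices}

The following is a variant of \cite[Definition 4.1]{CM}.

\begin{defin}\label{mrigid}
A rigid vertex $v$ is \emph{metrically rigid} if $X_v$ has a pseudo-metric $\delta$, QI to the word metric via the identity, with two properties. First, for some $C$, all lines of incident edge spaces are $(1,C)$-QI to $\R$ with respect to $\delta$. Second, every relative QI $X_v\to X_v$ changes $\delta$ by an additive error that is bounded in terms of its constants.
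\end{defin}

This property is invariant under relative QIs.

\begin{rem}\label{known}
Suppose $X_v$ is QI to a hyperbolic geodesic space on which every relative QI is at finite distance from a $(1,C)$-QI, with $C$ fixed. By the Morse lemma, that distance is bounded in terms of the constants, and lines are uniformly close to geodesics. So $v$ is metrically rigid. This applies to every rigid vertex whose group is virtually free \cite{CMac,Cas16}, virtually a closed hyperbolic surface group \cite{KK}, or virtually a uniform lattice for $\mathbb H^n$ with $n\ge3$ \cite{Schwartz} or for a thick Fuchsian building \cite{Xie}. See \cite[Section 4]{CM} and \cite[Section 2]{SW}.
\end{rem}

\begin{lem}\label{tau}
There is a periodic function $\tau>0$ on the edges $e=(c,v)$ with $v$ metrically rigid, with the following property. Every QI $f$ between the groups $W,W'$, including self-QIs, multiplies distances on all lines of $c$ by $\tau(e)/\tau(f_*e)$, up to an additive error depending only on $f$.
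\end{lem}
\begin{proof}
In each $\cQ$-orbit of metrically rigid vertices, fix one vertex and its pseudo-metric. Transport it to pseudo-metrics $\delta_v$ on the other vertices of the orbit. There are finitely many $W$- and $W'$-orbits, so we can do this by relative QIs with uniform constants. Then $f$ carries $\delta_v$ to $\delta_{f_*v}$ with an error independent of $v$. For group elements $f$ the error is also independent of $f$.

Let $t$ generate the translations in $\Delta_c$, and let $x\in X_e$. The line through $x$ is $(1,C)$-QI to $\R$, and a QI $\Z\to\R$ is coarsely monotone. So $n\mapsto\delta_v(x,t^nx)$ is additive on $\mathbb N$ up to a uniform error. Hence $\delta_v=\tau(e)\,d+O(1)$ on the lines of $X_e$, uniformly, for a periodic function $\tau>0$. This proves the claim for the lines of $X_e$. Every line of $c$ belongs to an $H_c$-translate of $e$, and parallel lines have the same stretch.
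\end{proof}

\subsubsection{Virtually abelian vertices}

Let $v$ be a rigid vertex with virtually abelian group $W_B$. Each non-adjacent pair in $B$ generates a direct factor. So $W_B=W_{p_1}\times\dots\times W_{p_n}\times W_0$, where the $p_i$ are the uncrossed pairs in $B$. Since $B$ is essential, $n\ge2$. The vertex $v$ has exactly $n$ edges $e_i=(c_i,v)$ in $T$, and all are thick.

The group $W_0$ acts geometrically on some $\R^k$. If $k>0$, normalize the action to have one group element per unit volume. Orbit maps identify $X_v$ with $\R^n\times\R^k$, so that the lines of $c_i$ run isometrically in the $i$-th direction. Suppose $v$ encloses $c_j$. The thin edges at $c_j$ then form a lattice-invariant multiset in $\R^{n-1}\times\R^k$. Let $\mu(e_j)$ be its density. It is a positive rational number, and $\mu$ is periodic.

\begin{lem}\label{jacobian}
Let $\phi$ be a relative QI between virtually abelian rigid vertices $v$ and $v'$. Then $k=k'$, and there is $\lambda_v>0$, equal to $1$ if $k=0$, such that
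\begin{equation}\label{jac}
\lambda_v\prod_{i\ne j}\lambda_{c_i}=\frac{\mu(e_j)}{\mu(e_j')}\qquad\text{whenever $v$ encloses $c_j$.}
\end{equation}
\end{lem}
\begin{proof}
Number the edges so that $e_i\mapsto e_i'$. Changing the $i$-th coordinate of a point, for $i\le n$, changes all other coordinates of its image by a bounded amount. So
\[\phi(s_1,\dots,s_n,z)=\bigl(g_1^z(s_1),\dots,g_n^z(s_n),h(z)\bigr)+O(1).\]
Here $h\colon\R^k\to\R^{k'}$ is a QI, so $k=k'$. The $g_i^z$ are uniform QIs of $\R$ and $|g_i^z-g_i^0|=O(|z|+1)$.

Let $k>0$, and let $\Omega_M$ be the $r$-neighbourhood of $h([-M,M]^k)$ for a fixed large $r$. Its boundary is within bounded distance of the image of the boundary of the cube. Let $I_i$ be the interval between $g_i^0(-N)$ and $g_i^0(N)$. The bijection of thin edges matches those in $[-N,N]^{n-1}\times[-M,M]^k$ with those in $\prod_{i\ne j}I_i\times\Omega_M$, apart from boundary terms. Counting them gives
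\[\mu(e_j)(2N)^{n-1}(2M)^k=\mu(e_j')\operatorname{vol}(\Omega_M)\prod_{i\ne j}|I_i|+O(N^{n-1}M^{k-1})+O_M(N^{n-2}).\]
Divide by $(2N)^{n-1}(2M)^k$ and take the $\omega$-limit first in $N$ and then in $M$. We obtain \eqref{jac} with $\lambda_v=\lim_\omega\operatorname{vol}(\Omega_M)/(2M)^k$, which does not depend on $j$. For $k=0$, omit the last factor.
\end{proof}

\subsubsection{The linear system}

Introduce an unknown $x_c$ for each cylinder vertex of $T\sqcup T'$. Introduce an unknown $x_v$ for each virtually abelian rigid vertex with $k>0$, and read $x_v=0$ if $k=0$. We define a linear map $A$ and a periodic vector $\beta$ by listing the rows attached to each rigid vertex $v$.
\begin{itemize}
\item If $v$ is metrically rigid, each edge $e=(c,v)$ gives the row $x_c$, with $\beta$-entry $\log\tau(e)$.
\item If $v$ is virtually abelian, each enclosed $c_j$ gives the row $x_v+\sum_{i\ne j}x_{c_i}$, with $\beta$-entry $\log\mu(e_j)$.
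\end{itemize}
The groupoid $\cQ$ permutes the unknowns and the rows, and commutes with $A$. By Lemmas \ref{tau} and \ref{jacobian}, for each $\gamma\in\cQ$ the logarithms of the numbers $\lambda$ of a QI inducing $\gamma$ solve the system
\begin{equation}\label{system}
Ax=\beta-\beta\circ\gamma
\end{equation}
on the domain of $\gamma$. These solutions need not be periodic or compatible with composition.

\begin{prop}\label{potential}
There is a periodic vector $y$ such that $y-y\circ\gamma$ solves \eqref{system} for every $\gamma\in\cQ$.
\end{prop}
\begin{proof}
We need a periodic $y$ for which $\beta-Ay$ is $\cQ$-invariant. Call an unknown $u$ \emph{pinned} if $x_u=0$ for all $x\in\ker A$, with no boundedness condition on $x$. This property is $\cQ$-invariant.

\emph{Step 1: pinned unknowns.} Each row has finite support, and the space of all vectors $x$ is the dual of the space of finitely supported linear forms. So for pinned $u$, the form $x_u$ is a finite linear combination of rows. Hence all solutions of \eqref{system} have the same value $\sigma(\gamma,u)$ at $u$. Since $\beta$ takes finitely many values, so does $\sigma(\cdot,u)$. Adding solutions gives
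\[\sigma(\gamma'\gamma,u)=\sigma(\gamma,u)+\sigma(\gamma',\gamma u).\]
On the stabilizer of $u$, the map $\sigma(\cdot,u)$ is a homomorphism to $\R$ with finite image, so it vanishes. Therefore $\sigma(\gamma,u)=y^0_u-y^0_{\gamma u}$ for some $y^0$ supported on the pinned unknowns. This vector is periodic, because $x=0$ solves \eqref{system} for $\gamma$ in $W$ or $W'$. After replacing $\beta$ by $\beta-Ay^0$, all solutions of \eqref{system} vanish on the pinned unknowns.

\emph{Step 2: an invariant right-hand side.} For a rigid vertex $v$, let $V_v$ be the set of restrictions of $\beta-Ax$ to the rows of $v$, where $x$ ranges over the vectors vanishing on the pinned unknowns. By Step 1, each $\gamma\in\cQ$ carries $V_v$ onto $V_{\gamma v}$. If $v$ is not virtually abelian, all unknowns in its rows are pinned and $V_v$ is a point. Otherwise $V_v$ is an affine space, on which the stabilizer of $v$ acts by permuting finitely many coordinates. Averaging gives a fixed point. Choose a fixed point for one vertex in each $\cQ$-orbit and transport it. This yields a $\cQ$-invariant vector $\bar\beta$ whose restriction to each $v$ lies in $V_v$.

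\emph{Step 3: solving along $\Lambda$.} We seek a periodic $y$ that vanishes on the pinned unknowns and satisfies $Ay=\beta-\bar\beta$. The rows of vertices that are not virtually abelian hold automatically. The fundamental domain $\Lambda\subseteq T$ contains all edges at each of its virtually abelian rigid vertices. Treat these vertices in order of distance from a root of $\Lambda$. By Step 2, the rows of the current vertex have a solution vanishing on the pinned unknowns. Since $\Lambda$ is a tree, at most one unknown in these rows has already received a value. If it is pinned, both values are $0$. If not, we add an element of $\ker A$ to the local solution to attain the prescribed value. Set all unassigned unknowns of $\Lambda$ to $0$, do the same in $\Lambda'$, and extend periodically.
\end{proof}

\subsection{Complete QI-invariant}\label{secfinal}

\begin{thm}\label{final}
Let $W$ and $W'$ be one-ended Coxeter groups whose JSJ trees of cylinders are not points.
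\begin{enumerate}[label=(\alph*)]
\item If they admit a matching, then they are QI.
\item Suppose that every cylinder vertex with at least two rigid neighbours in $\Lambda\sqcup\Lambda'$ has a metrically rigid neighbour or only virtually abelian rigid neighbours. If $W$ and $W'$ are QI, then they admit a matching.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Choose equally coloured edges of $T$ and $T'$ and a standard map between their spaces. Apply Proposition \ref{extend} at both endpoints, and continue outwards from the standard maps that it supplies. Each step starts from an exact standard map, so errors do not accumulate. We obtain an isomorphism $\chi\colon T\to T'$ and uniform QIs $\phi_u\colon X_u\to X_{\chi(u)}$ that are close on common edge spaces.

An element $w\in W$ lies in $X_u$ exactly for the vertices $u$ of the finite subtree $w\Lambda$. So the points $\phi_u(w)$ are close to each other, and we let $f(w)$ be one of them. Each edge of the Cayley graph lies in a vertex space, so $f$ is coarsely Lipschitz. Coarse inverses of the $\phi_u$ assemble in the same way to a coarsely Lipschitz coarse inverse of $f$.

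(b) Colour the edges by their $\cQ$-orbits. Put $\len(c)=*$ if $c$ has no metrically rigid neighbour but has a rigid neighbour that is not virtually abelian. By hypothesis, that neighbour is then its only rigid neighbour in the graph of cylinders. Otherwise put $\len(c)=\exp(y_c)$, with $y$ from Proposition \ref{potential}.

Since the groups are QI, the same colours occur on both sides. Let $e=(c,v)$ and $e'=(c',v')$ have equal colour, and choose a QI $f\colon W\to W'$ with $f_*e=e'$. Condition (M2) follows from Lemma \ref{lines}. Condition (M1) for hanging vertices and condition (M3) for finite $Y_c$ hold because $f_*$ preserves colours.

Let $Y_c$ be infinite and amenable, so that $H_c$ is virtually abelian. Let $B_r$ be the ball of radius $r$ in $Y_c$, and $B_r'$ a fixed large neighbourhood of its image in $Y_{c'}$. These sets have comparable sizes, and coarse boundaries of size $o(|B_r|)$. Counting the thin edges of colour $\kappa$ gives
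\[\rho_c(\kappa)|B_r|=\rho_{c'}(\kappa)|B_r'|+o(|B_r|).\]
This proves (M3).

It remains to prove (M1) for rigid $v$. The vector $x=y-y\circ f_*$ solves \eqref{system} for $f_*$. Suppose first that $v$ is not virtually abelian. Each neighbour $c_1$ of $v$ with $\len(c_1)\ne*$ then has a metrically rigid neighbour. By Lemma \ref{tau} and the corresponding row of \eqref{system}, $f$ multiplies distances on the lines of $c_1$ by $\exp(x_{c_1})=\len(c_1)/\len(f_*c_1)$, with uniform error. So the restriction of $f$ to $X_v$ is admissible.

Suppose now that $v$ is virtually abelian. Then none of its neighbours has length $*$. Number the edges at $v'$ by $e_i'=f_*e_i$. Take the linear map of $\R^n\times\R^k$ that multiplies the $i$-th coordinate by $\exp(x_{c_i})$ and is a homothety of determinant $\exp(x_v)$ on $\R^k$. It respects lengths. By \eqref{system}, it matches the total densities of thin edges at each enclosed cylinder vertex. By (M3), it therefore matches the density of each colour. Lemma \ref{hall}(b) supplies the isomorphism of stars that makes it admissible.
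\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
These groups are tame, and the proof of Theorem \ref{final}(b) does not use the value $*$ for them. Compute $\Lambda$ and $\Lambda'$ by Theorem \ref{visual}, and run through the finitely many partitions of their edges into colours. All pieces are virtually abelian. By \cite{PW}, the QI type of $Y_c$ is determined by, and determines, its number of ends and the set of ranks $\ge2$ of its pieces. So (M2), (M3) and the hanging case of (M1) can be checked.

Assume that they hold. By Lemma \ref{jacobian} and the last paragraph of the previous proof, (M1) for rigid $v,v'$ is equivalent to the following. We have $k=k'$, and some bijection $e_i\mapsto e_i'$ that takes $e$ to $e'$ and preserves colours and enclosure satisfies \eqref{jac} with $\lambda_{c_i}=\len(c_i)/\len(c_i')$ and some $\lambda_v>0$, equal to $1$ if $k=0$. For each choice of these bijections, we get a finite linear system in the logarithms of the lengths and of the numbers $\lambda_v$. Its coefficients are integers and its constants are logarithms of computable rationals. Elimination reduces its solvability to equalities between rational numbers.
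\end{proof}

\begin{exam}\label{exsquares}
Take the complete bipartite graph with parts $p$ and $q_1\sqcup q_2$, where $p,q_1,q_2$ are pairs. Connect the vertices of $q_i$ by $n_i\ge1$ new paths of length three. Let $V(n_1,n_2)$ be the RACG on this triangle-free graph. The uncrossed pairs are $p,q_1,q_2$. The paths are hanging, and the square $p\cup q_i$ is a rigid vertex that encloses $q_i$, with $\mu=n_i$.

Colour the edges of $\Lambda$ by their three kinds: from $p$ to a square, from a square to $q_i$, and from $q_i$ to a path. For any two of these groups, this satisfies every condition of a matching except the one on lengths. However, $V(1,1)$ and $V(1,2)$ are not QI. A cylinder vertex of type $p$ for $V(1,2)$ is adjacent to squares of both types, so by \eqref{jac} a QI would stretch the lines of its preimage both by $1$ and by $1/2$.
\end{exam}

\begin{exam}\label{exroot}
In Example \ref{octa}, the rigid vertex encloses all three cylinder vertices and $\mu(e_i)=n_i$. Colour each edge by its index $i$ and by whether it is thin. The lengths $\len(p_i)=\sqrt{n_jn_k/n_i}$, where $\{i,j,k\}=\{1,2,3\}$, satisfy $\len(p_j)\len(p_k)=n_i$. So they give a matching, and all groups $W(n_1,n_2,n_3)$ are QI.

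By \eqref{jac}, every QI $W(2,2,2)\to W(1,1,1)$ has stretch $\sqrt2$ along every cylinder. An isomorphism of finite index subgroups has rational stretch, so these two groups are not commensurable.
\end{exam}

\begin{rem}\label{open}
Tameness is used only in Theorem \ref{final}(b). What is missing in general is a way to replace a QI by one that is a coarse similarity along the lines shared by two rigid vertices of $\Lambda$. We have neither a proof nor a counterexample. Cashen and Martin \cite{CM} ask whether all rigid vertices of hyperbolic groups are relatively QI rigid. By Remark \ref{known}, a positive answer would make every one-ended hyperbolic Coxeter group tame.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{BN} J.~Behrstock and W.~Neumann, Quasi-isometric classification of graph manifold groups, \emph{Duke Math. J.} 141 (2008).
\bibitem{Cas10} C.~Cashen, Quasi-isometries between tubular groups, \emph{Groups Geom. Dyn.} 4 (2010).
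\bibitem{Cas16} C.~Cashen, Splitting line patterns in free groups, \emph{Algebr. Geom. Topol.} 16 (2016).
\bibitem{Cas25} C.~Cashen, RAAGedy right-angled Coxeter groups II: in the quasiisometry class of the tree RAAGs, arXiv:2504.06911.
\bibitem{CDEK} C.~Cashen, P.~Dani, A.~Edletzberger and A.~Karrer, RAAGedy right-angled Coxeter groups, arXiv:2506.16789.
\bibitem{CMac} C.~Cashen and N.~Macura, Line patterns in free groups, \emph{Geom. Topol.} 15 (2011).
\bibitem{CM} C.~Cashen and A.~Martin, Quasi-isometries between groups with two-ended splittings, \emph{Math. Proc. Cambridge Philos. Soc.} 162 (2017).
\bibitem{CJ} A.~Casson and D.~Jungreis, Convergence groups and Seifert fibered 3-manifolds, \emph{Invent. Math.} 118 (1994).
\bibitem{Dani} P.~Dani, The large-scale geometry of right-angled Coxeter groups, arXiv:1807.08787.
\bibitem{DT} P.~Dani and A.~Thomas, Bowditch's JSJ tree and the quasi-isometry classification of certain Coxeter groups, \emph{J. Topol.} 10 (2017).
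\bibitem{Davis} M.~Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.
\bibitem{Deo} V.~Deodhar, On the root system of a Coxeter group, \emph{Comm. Algebra} 10 (1982).
\bibitem{Edl} A.~Edletzberger, Quasi-isometries for certain right-angled Coxeter groups, \emph{Groups Geom. Dyn.} 18 (2024); arXiv:2112.10463.
\bibitem{Gabai} D.~Gabai, Convergence groups are Fuchsian groups, \emph{Ann. of Math.} 136 (1992).
\bibitem{GL11} V.~Guirardel and G.~Levitt, Trees of cylinders and canonical splittings, \emph{Geom. Topol.} 15 (2011).
\bibitem{GL17} V.~Guirardel and G.~Levitt, JSJ decompositions of groups, \emph{Ast\'erisque} 395 (2017).
\bibitem{HST} G.~C.~Hruska, E.~Stark and H.~C.~Tran, Surface group amalgams that (don't) act on 3-manifolds, \emph{Amer. J. Math.} 142 (2020).
\bibitem{KK} M.~Kapovich and B.~Kleiner, Hyperbolic groups with low-dimensional boundary, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000).
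\bibitem{Mar} A.~Margolis, Quasi-isometry classification of right-angled Artin groups that split over cyclic subgroups, \emph{Groups Geom. Dyn.} 14 (2020).
\bibitem{Mih} M.~Mihalik, JSJ-decompositions of Coxeter groups over virtually abelian splittings, arXiv:0804.3963.
\bibitem{MT} M.~Mihalik and S.~Tschantz, Visual decompositions of Coxeter groups, \emph{Groups Geom. Dyn.} 3 (2009).
\bibitem{NT} H.~T.~Nguyen and H.~C.~Tran, On the coarse geometry of certain right-angled Coxeter groups, \emph{Algebr. Geom. Topol.} 19 (2019).
\bibitem{Pap} P.~Papasoglu, Quasi-isometry invariance of group splittings, \emph{Ann. of Math.} 161 (2005).
\bibitem{PW} P.~Papasoglu and K.~Whyte, Quasi-isometries between groups with infinitely many ends, \emph{Comment. Math. Helv.} 77 (2002).
\bibitem{Paris} L.~Paris, Commensurators of parabolic subgroups of Coxeter groups, \emph{Proc. Amer. Math. Soc.} 125 (1997).
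\bibitem{Schwartz} R.~Schwartz, Symmetric patterns of geodesics and automorphisms of surface groups, \emph{Invent. Math.} 128 (1997).
\bibitem{SW} S.~Shepherd and D.~Woodhouse, Quasi-isometric rigidity for graphs of virtually free groups with two-ended edge groups, \emph{J. Reine Angew. Math.} 782 (2022).
\bibitem{Tukia} P.~Tukia, Homeomorphic conjugates of Fuchsian groups, \emph{J. Reine Angew. Math.} 391 (1988).
\bibitem{Whyte} K.~Whyte, Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture, \emph{Duke Math. J.} 99 (1999).
\bibitem{Xie} X.~Xie, Quasi-isometric rigidity of Fuchsian buildings, \emph{Topology} 45 (2006).
\end{thebibliography}

\end{document}
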